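\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\noindent
{\Large\bf Quasimartingales and differences of excessive functions: a short proof}\\[5mm]

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Given a right process $X$, Beznea and C\^{\i}mpean proved that the functions $u$ which make $u(X)$ a quasimartingale are exactly the differences of finite excessive functions.
We give a short proof of their theorem, including its pointwise form, based on the simple Markov property, Fatou's lemma, and dominated convergence.
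Its one lemma says that the positive part of the mean variation is lower semicontinuous from the right in the observation times.
The strong Markov property is not used, and unbounded functions need no separate treatment.

\section{Introduction}

Let $X=(\Omega,\cF,\cF_t,X_t,\PP^x)$ be a right Markov process on a space $E$, with transition function $(P_t)_{t\geq0}$.
\c{C}inlar, Jacod, Protter, and Sharpe \cite{CiJaPrSh80} showed that $u(X)$ is a semimartingale under every $\PP^x$ precisely when $u$ is, locally in a suitable sense, a difference of $1$-excessive functions.
The global counterpart is due to Beznea and C\^{\i}mpean \cite[Theorem 2.6 and Corollary 2.7]{BeCi18}:
$u(X)$ is a quasimartingale under every $\PP^x$ precisely when $u$ is a difference of finite excessive functions.
More generally, they express the mean variation of $u(X)$ as a function $V(u)$ of the starting point, and they decompose a finely continuous $u$ on the set $[V(u)<\infty]$.
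The result is restated in the survey \cite{BeCi18a}; we know of no other proof than the original one.

The candidates for the two excessive functions come, as in Rao's decomposition \cite{Ra69}, from the positive and negative parts of the variation along a sequence of partitions.
The difficulty is to prove that they are excessive, since $t\mapsto u(X_t)$ need not be right continuous in $L^1$.
In \cite{BeCi18} the supermedian inequality is first obtained for a countable set of times.
Next, $P_t$ is shown to preserve bounded finely continuous functions, by means of the strong Markov property, the zero-one law, and the approximation of hitting times by those of closed sets.
A double truncation and a criterion for excessivity from \cite{BeBo04} then settle the case when $u$ is bounded below, and a further argument reduces the general case to $u^+$ and $u^-$.

The purpose of this note is to replace all these steps by a single application of dominated convergence, Lemma \ref{lem}.
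We keep the approximating sums of \cite{BeCi18}, but we let the first observation time be positive, so that $P_t$ acts on the sums by translating the times.
Applied to a dense sequence of partitions, the lemma shows that the supremum of the sums is measurable and supermedian.
Applied to small translations, it shows that this supremum is excessive.

The ingredients of the lemma are familiar in martingale theory.
Writing the mean variation as a supremum of expected elementary integrals is classical; see e.g.\ Lowther's notes \cite{Lo}.
Stopping an optimal integrand, and delaying an integrand with the help of right continuity in probability, are both used by Beiglb\"ock and Siorpaes \cite[Lemmas 4.1 and 6.1]{BeSi14} in their work on the Bichteler--Dellacherie theorem.
Lower semicontinuity of the mean variation with respect to the process is also a known principle; cf.\ \cite{MeZh84}, \cite{Lo}, and \cite{KlRz26}.
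Lemma \ref{lem} is a one-sided variant of it in which the times move.
Our contribution is the observation that this variant makes the fine potential theory unnecessary.
None of the results just mentioned, nor Rao's theorem, is used below.

In Section 2 we state and prove the theorem and its corollary.
Section 3 contains some remarks on the hypotheses.

\section{Quasimartingale functions of Markov processes}

We begin on a filtered probability space $(\Omega,\cF,\cF_t,\PP)$.
A {\it grid} is a non-empty finite set $\tau=\{t_0<\dots<t_n\}\subset[0,\infty)$; it is a {\it partition} if $t_0=0$.
For an adapted integrable process $Z$ we put $t_{n+1}:=\infty$, $Z_\infty:=0$, and
$$
D_iZ:=\EE[Z_{t_i}-Z_{t_{i+1}}\,|\,\cF_{t_i}]\quad(0\leq i\leq n),
\qquad
w_\tau(Z):=\sum_{i=0}^n\EE\,(D_iZ)^+ .
$$

\begin{defi}
The {\rm mean variation} of $Z$ is $\Var^{\PP}(Z):=\sup_\tau\sum_{i=0}^n\EE|D_iZ|$, where $\tau$ runs through the partitions.
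If it is finite and $Z$ is a.s.\ right continuous, then $Z$ is a {\rm $\PP$-quasimartingale}.
\end{defi}

From now on $X$ is a right process on a Lusin space $E$, and all functions on $E$ are extended by $0$ to the cemetery point.
``Measurable'' means Borel measurable, as in \cite{BeCi18}; if the kernels $P_t$ are only universally measurable, it should be read in that sense throughout.
A real-valued measurable $u$ is a {\it quasimartingale function} if $u(X)$ is a $\PP^x$-quasimartingale for every $x\in E$.

A measurable $f:E\to[0,\infty]$ is {\it supermedian} if $P_tf\leq f$ for all $t$, and {\it excessive} if moreover $P_tf\to f$ as $t\downarrow0$.
Using $e^{-\alpha t}P_t$ instead of $P_t$ defines the {\it $\alpha$-excessive} functions; an excessive function is $\alpha$-excessive for all $\alpha\geq0$.
A measurable set $A$ is {\it absorbing} if the infimum of the $\alpha$-excessive majorants of $1_{E\setminus A}$ vanishes on $A$; we shall check this for all $\alpha\geq 0$ at once.

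Besides the simple Markov property and $\PP^x(X_0=x)=1$, we use two facts which belong to the definitions (see \cite{Sh88}).
First, if $f$ is excessive then $f(X)$ is a.s.\ right continuous.
Second, the process started in a finely open set a.s.\ remains there for a positive time.
Hence every real-valued measurable finely continuous $u$ satisfies
\begin{equation}\label{C}
u(X_t)\longrightarrow u(x)\ \mbox{ in $\PP^x$-probability as $t\downarrow0$, for every $x\in E$.}
\end{equation}

\noindent
{\bf Notations.}
Let $u$ be real-valued and measurable, with $P_t|u|<\infty$ for all $t\geq 0$.
With $P_\infty:=0$, each grid $\tau$ defines two finite measurable functions,
$$
V_\tau(u):=\sum_{i=0}^nP_{t_i}|u-P_{t_{i+1}-t_i}u|,
\qquad
W_\tau(u):=\sum_{i=0}^nP_{t_i}(u-P_{t_{i+1}-t_i}u)^+ .
$$
We set
$$
V(u):=\sup_{\tau\ \rm partition}V_\tau(u),\qquad
u_1:=\sup_{\tau\ \rm grid}W_\tau(u),\qquad
u_2:=\sup_{\tau\ \rm grid}W_\tau(-u).
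$$
A sequence of partitions $(\tau_k)_k$ is called {\it dense} if it increases and its union is dense in $[0,\infty)$; an example is $\tau_k=\{j2^{-k}:0\leq j\leq k2^k\}$.
The admissible sequences of \cite{BeCi18} are the dense sequences whose union is closed under addition.

\vspace{0.2cm}

The next two statements contain Theorem 2.6 and Corollary 2.7 of \cite{BeCi18}.

\begin{thm}\label{thm}
Suppose that $u:E\to\mathbb{R}$ is measurable and that $P_t|u|<\infty$ for every $t\geq0$.

\vspace{0.2cm}
i) For every $x\in E$ we have $\Var^{\PP^x}(u(X))=V(u)(x)$.

\vspace{0.2cm}
ii) Let $f_1,f_2$ be supermedian, with $u=f_1-f_2$ on $[f_1+f_2<\infty]$.
On this set we have $u_1\leq f_1$, $u_2\leq f_2$, and $V(u)\leq f_1+f_2$.

\vspace{0.2cm}
iii) Let $u$ be finely continuous, or merely satisfy \eqref{C}.
Then $u_1$ and $u_2$ are excessive and, for every dense sequence $(\tau_k)_k$,
\begin{equation}\label{main}
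u_1=u+u_2,\qquad
V(u)=u_1+u_2=\lim_kV_{\tau_k}(u)=\sup_kV_{\tau_k}(u)\quad\mbox{on } E.
\end{equation}
The set $[V(u)<\infty]=[u_1+u_2<\infty]$ is absorbing, and $u=u_1-u_2$ on it.
\end{thm}

\begin{coro}\label{coro}
The quasimartingale functions are exactly the differences of two real-valued excessive functions.
For such a function $u$, the smallest pair in a decomposition is $\frac12(V(u)+u)$, $\frac12(V(u)-u)$.
There is also a decomposition whose first term is $\sup_kV_{\tau_k}(u)$, for any dense sequence $(\tau_k)_k$.
\end{coro}

The proof rests on the following lemma, which holds on any filtered probability space.

\begin{lem}\label{lem}
Let $Z$ be adapted, integrable, and right continuous in probability.
Let $\tau,\sigma_1,\sigma_2,\dots$ be grids such that $\inf(\sigma_k\cap[t,\infty))\to t$ for each $t\in\tau$.
Then
$$
w_\tau(Z)\leq\liminf_k w_{\sigma_k}(Z).
$$
\end{lem}

\begin{proof}
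Call $\xi=(\xi_0,\dots,\xi_n)$ a {\it strategy} on $\tau=\{t_0<\dots<t_n\}$ if each $\xi_i$ is $\cF_{t_i}$-measurable and each partial sum $H_i:=\xi_0+\dots+\xi_i$ takes values in $\{0,1\}$.
Summation by parts gives
$$
\EE\sum_{i=0}^n\xi_iZ_{t_i}=\EE\sum_{i=0}^nH_i(Z_{t_i}-Z_{t_{i+1}})=\EE\sum_{i=0}^nH_i\,D_iZ\leq w_\tau(Z),
$$
with equality when $H_i=1_{[D_iZ>0]}$.
Thus, on any grid, $w$ is the largest expected gain of a strategy.

Fix a strategy $\xi$ which attains $w_\tau(Z)$.
For large $k$ the times $s_i^k:=\inf(\sigma_k\cap[t_i,\infty))$ satisfy $t_i\leq s^k_i<t_{i+1}$.
Put
$$
A_i^k:=\bigcap_{j\leq i}\big[\,|Z_{s_j^k}-Z_{t_j}|\leq1\,\big]\in\cF_{s_i^k}.
$$
These events decrease in $i$, so for each $\omega$ the sequence $(\xi_i1_{A_i^k})_i$ is an initial segment of $(\xi_i)_i$ followed by zeros.
Placing $\xi_i1_{A_i^k}$ at $s_i^k$, and $0$ at the other points of $\sigma_k$, therefore defines a strategy on $\sigma_k$.
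Hence
$$
w_{\sigma_k}(Z)\geq\sum_{i=0}^n\EE\big[\xi_i1_{A_i^k}Z_{s_i^k}\big].
$$
As $k\to\infty$ we have $Z_{s_i^k}\to Z_{t_i}$ in probability, and so $\PP(A_i^k)\to1$.
Moreover, $|\xi_i1_{A_i^k}Z_{s_i^k}|\leq|Z_{t_i}|+1$.
By dominated convergence, the right-hand side tends to $\sum_i\EE[\xi_iZ_{t_i}]=w_\tau(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $Z:=u(X)$.

i). Under $\PP^x$, the Markov property gives $D_iZ=(u-P_{t_{i+1}-t_i}u)(X_{t_i})$ for any grid $\tau$.
Hence
\begin{equation}\label{markov}
\sum_{i=0}^n\EE^x|D_iZ|=V_\tau(u)(x),\qquad w_\tau(Z)=W_\tau(u)(x),
\end{equation}
and the first equality proves i).
For later use, note that $|a|=a^++a^-$, $a=a^+-a^-$, and a telescoping sum give, for every partition $\tau$,
\begin{equation}\label{jordan}
V_\tau(u)=W_\tau(u)+W_\tau(-u),\qquad W_\tau(u)=u+W_\tau(-u).
\end{equation}
In particular, $V(u)\leq u_1+u_2$.

\vspace{0.2cm}
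ii). Let $f_1(x)+f_2(x)<\infty$.
Under $\PP^x$ the processes $Y^j:=f_j(X)$ are non-negative integrable supermartingales, so $D_iY^j\geq0$ for $0\leq i\leq n$.
Each $Y^j_t$ is a.s.\ finite, so $Z_t=Y^1_t-Y^2_t$ a.s., and therefore $(D_iZ)^+\leq D_iY^1$.
Taking expectations and summing, we get $W_\tau(u)(x)\leq P_{t_0}f_1(x)\leq f_1(x)$ for every grid $\tau$.
Thus $u_1(x)\leq f_1(x)$.
By symmetry $u_2(x)\leq f_2(x)$, and the bound on $V(u)(x)$ follows.

\vspace{0.2cm}
iii). By \eqref{C}, the functions $g_h(y):=\EE^y[\,|u(X_h)-u(y)|\wedge1]$ tend to $0$ pointwise as $h\downarrow0$.
Hence
$$
\EE^x[\,|Z_{t+h}-Z_t|\wedge1]=P_tg_h(x)\longrightarrow0 ,
$$
that is, $Z$ is right continuous in $\PP^x$-probability.
By \eqref{markov}, Lemma \ref{lem} applies to $W_\tau(u)(x)$ for every $x\in E$.

Take first $\sigma_k=\tau_k$.
For every grid $\tau$ we get $W_\tau(u)\leq\liminf_kW_{\tau_k}(u)$.
Since $W_{\tau_k}(u)\leq u_1$, it follows that
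\begin{equation}\label{limit}
u_1=\lim_kW_{\tau_k}(u).
\end{equation}
In particular, $u_1$ is measurable.
The definition of $W_\tau$ shows that $P_tW_\tau(u)=W_{t+\tau}(u)$, so by Fatou's lemma
$$
P_tu_1\leq\liminf_kW_{t+\tau_k}(u)\leq u_1,\qquad t\geq0 .
$$

Take next $\sigma_k=h_k+\tau$, where $\tau$ is any grid and $h_k\downarrow0$.
We get
$$
\liminf_kP_{h_k}u_1\geq\liminf_kW_{h_k+\tau}(u)\geq W_\tau(u).
$$
The supremum of the right-hand side over $\tau$ is $u_1$, so $u_1$ is excessive.
The same argument for $-u$ shows that $u_2=\lim_kW_{\tau_k}(-u)$ is excessive.

Passing to the limit in \eqref{jordan} along $(\tau_k)_k$, we obtain $u_1=u+u_2$ and
$$
u_1+u_2=\lim_kV_{\tau_k}(u)\leq\sup_kV_{\tau_k}(u)\leq V(u)\leq u_1+u_2 .
$$
This proves \eqref{main}, and with it $u=u_1-u_2$ on $A:=[V(u)<\infty]$.
Finally, for each $\varepsilon>0$ the function $\varepsilon V(u)$ is an excessive majorant of $1_{E\setminus A}$, and it tends to $0$ on $A$ as $\varepsilon\downarrow0$.
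So $A$ is absorbing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Let $u=f_1-f_2$, with $f_1,f_2$ real-valued and excessive.
Then $u(X)$ is a.s.\ right continuous and $P_t|u|\leq f_1+f_2<\infty$.
By i) and ii), $\Var^{\PP^x}(u(X))\leq f_1(x)+f_2(x)<\infty$ for all $x$.

Conversely, let $u$ be a quasimartingale function.
The integrability of $u(X)$ means that $P_t|u|<\infty$, its right continuity implies \eqref{C}, and $V(u)<\infty$ on $E$ by i).
By iii), $u=u_1-u_2$, where $u_1=\frac12(V(u)+u)$ and $u_2=\frac12(V(u)-u)$ are real-valued and excessive.
This pair is the smallest by ii).
The last assertion follows from $u=(u_1+u_2)-2u_2$ and \eqref{main}.
\end{proof}

\section{Final remarks}

a) Theorem \ref{thm}, with hypothesis \eqref{C} in iii), was proved from the simple Markov property and $\PP^x(X_0=x)=1$ alone.
So it holds for any Markov process with these properties on a measurable state space, and so does the decomposition of quasimartingale functions.
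The right continuity of excessive functions along the paths entered only in the first paragraph of the proof of Corollary \ref{coro}.

\vspace{0.2cm}
b) Let $\alpha\geq0$.
The argument is unchanged if $u(X_t)$ and $P_t$ are replaced by $e^{-\alpha t}u(X_t)$ and $e^{-\alpha t}P_t$, and $f_j(X_t)$ by $e^{-\alpha t}f_j(X_t)$.
Thus $(e^{-\alpha t}u(X_t))_{t\geq0}$ is a quasimartingale under every $\PP^x$ exactly when $u$ is a difference of real-valued $\alpha$-excessive functions.
This is \cite[Corollary 3.2]{BeCi18}.

\vspace{0.2cm}
c) The events $A_i^k$ are there because the hypotheses of Theorem \ref{thm}, iii) do not make $u(X)$ right continuous in $L^1$.
For an example, let $X$ be Brownian motion in $\mathbb{R}^3$.
For $k\geq1$ let $B_k$ be a closed ball of radius $8^{-k}$ whose centre has norm $2^{-k}$, and let $\varphi_k\geq0$ be continuous, supported in $B_k$, with integral $2^{-k}$.
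The function $u:=\sum_k\varphi_k$ is finite and Lebesgue integrable, so $P_tu<\infty$ for all $t$.
It is continuous away from $0$.
Under $\PP^0$ the ball $B_k$ is hit with probability $4^{-k}$, so a.s.\ only finitely many balls are hit, and $u$ is finely continuous at $0$ as well.
However, the transition density from $0$ at time $4^{-k}$ is at least $c\,8^k$ on $B_k$, with $c>0$ independent of $k$.
Hence $P_{4^{-k}}u(0)\geq c\,4^k\to\infty$, while $u(0)=0$.

\begin{thebibliography}{CiJaPrSh80}

\bibitem[BeSi14]{BeSi14}
M. Beiglb\"ock and P. Siorpaes,
Riemann-integration and a new proof of the Bichteler--Dellacherie theorem,
{\it Stochastic Process. Appl.} {\bf 124} (2014), 1226--1235; arXiv:1201.1996.

\bibitem[BeBo04]{BeBo04}
L. Beznea and N. Boboc,
{\it Potential Theory and Right Processes}, Kluwer, 2004.

\bibitem[BeCi18]{BeCi18}
L. Beznea and I. C\^{\i}mpean,
Quasimartingales associated to Markov processes,
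{\it Trans. Amer. Math. Soc.} {\bf 370} (2018), 7761--7787; arXiv:1702.06282.

\bibitem[BeCi18a]{BeCi18a}
L. Beznea and I. C\^{\i}mpean,
Invariant, super and quasi-martingale functions of a Markov process,
in {\it Stochastic Partial Differential Equations and Related Fields}, Springer, 2018; arXiv:1709.01864.

\bibitem[CiJaPrSh80]{CiJaPrSh80}
E. \c{C}inlar, J. Jacod, P. Protter, and M. J. Sharpe,
Semimartingales and Markov processes,
{\it Z. Wahrsch. Verw. Gebiete} {\bf 54} (1980), 161--219.

\bibitem[KlRz26]{KlRz26}
T. Klimsiak and M. Rzymowski,
A quantitative characterization of the Mokobodzki condition,
arXiv:2609.16259 (2026).

\bibitem[Lo]{Lo}
G. Lowther,
Quasimartingales (2012); Rao's quasimartingale decomposition (2012); Properties of quasimartingales (2016),
{\it Almost Sure}, \texttt{almostsuremath.com}.

\bibitem[MeZh84]{MeZh84}
P.-A. Meyer and W. A. Zheng,
Tightness criteria for laws of semimartingales,
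{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 20} (1984), 353--372.

\bibitem[Ra69]{Ra69}
K. M. Rao,
Quasi-martingales,
{\it Math. Scand.} {\bf 24} (1969), 79--92.

\bibitem[Sh88]{Sh88}
M. Sharpe,
{\it General Theory of Markov Processes}, Academic Press, 1988.

\end{thebibliography}

\end{document}
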